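\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Irregular graphs of bounded degree whose Ihara zeta functions satisfy the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct infinite families of irregular graphs of bounded degree whose Ihara zeta functions satisfy the Riemann hypothesis of Stark and Terras exactly. If one finite aperiodic graph satisfies the hypothesis, with no pole on the critical circle, then its universal covering tree is a local limit of such a family. The graphs are obtained by grafting a single small tree onto a random cover. The tree moves the leading pole, and its leaves are placed so that the geodesics joining them are balanced at all relevant lengths. This keeps the other poles from following.
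\end{abstract}

\section{Introduction}

Let $X$ be a finite connected graph of minimum degree at least two which is not a cycle, and let $N_m$ be the number of its closed geodesics of length $m$. The Ihara zeta function
\[
\zeta_X(u)=\exp\Big(\sum_{m\ge1}\frac{N_m}{m}u^m\Big)
\]
is the reciprocal of a polynomial. Write $R_X$ for its radius of convergence. Following Stark and Terras \cite{TS07}, one says that $X$ satisfies the \emph{Riemann hypothesis} if $\zeta_X$ has no pole in the annulus
\[
R_X<|u|<\sqrt{R_X}.
\]
For regular graphs, Ihara's determinant formula turns this condition into the Ramanujan property. Infinite families were constructed in \cite{LPS88,Mar88}, and in every degree in \cite{MSS15,HMY24}.

Chinta, Jorgenson and Karlsson \cite{CJK13} derive the determinant formula for regular graphs by comparing two expansions of the heat kernel, one over geodesics and one over the spectrum of the Laplacian. For irregular graphs the geodesic counts still govern $\zeta_X$, but the poles no longer come from the spectrum of one self-adjoint operator. Indeed, Angel, Friedman and Hoory \cite{AFH15} showed that the relevant spectrum of the covering tree can be two-dimensional. The hypothesis is known to hold \emph{up to an error $o(1)$} for Erd\H{o}s--R\'enyi graphs \cite{BLM18} and for the new poles of random covers \cite{Bor20}. We know of no earlier infinite family of bounded degree which satisfies it exactly, other than regular graphs, biregular bipartite graphs and their uniform subdivisions, where the problem is self-adjoint.

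To state our result, fix a finite connected graph $B$ of minimum degree at least two which is not a cycle. Assume that $B$ is \emph{aperiodic}, meaning that the lengths of its closed geodesics have no common factor. Put $R=R_B$ and $\rho=1/R$. To \emph{graft} a finite tree onto a graph is to identify its leaves with distinct vertices of the graph.

\begin{thm}\label{main}
There is an absolute constant $\alpha$ with the following property. Suppose that $\zeta_B$ has no pole on the circle $|u|=\sqrt R$, and fix an integer $b\ge\rho^\alpha$. Let $Y$ be a uniformly random $n$-sheeted cover of $B$. With probability tending to one as $n\to\infty$, one can graft onto $Y$ a complete $b$-ary tree with fewer than $\sqrt n$ leaves so that the resulting graph $X$ is connected and, counting multiplicities,
\[
\#\{\text{poles of $\zeta_X$ in }|u|\le\sqrt{R_X}\}
=\#\{\text{poles of $\zeta_B$ in }|u|\le\sqrt{R}\}.
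\]
Moreover $R_X\to R$.
\end{thm}

The tree has at most $2\sqrt n$ vertices, and random covers converge locally to the universal cover. We therefore have the following consequence.

\begin{cor}\label{cor}
Suppose that $R$ is the only pole of $\zeta_B$ in $|u|\le\sqrt R$. Then there is a sequence of finite connected graphs of bounded degree which satisfy the Riemann hypothesis and converge to the universal covering tree of $B$ in the sense of Benjamini and Schramm. Each graph $X$ in the sequence satisfies
\[
|N_m-R_X^{-m}|\le |EX|\,R_X^{-m/2}\qquad\text{for all }m\ge1,
\]
where $EX$ is the set of oriented edges.
\end{cor}

For example, there are arbitrarily large graphs of bounded degree satisfying the Riemann hypothesis in which asymptotically half of the vertices have degree $3$ and half have degree $5$. Also, every base graph meets the assumption of Corollary \ref{cor} once enough loops are added at one vertex. Both claims are checked in subsection \ref{examples}. The graph $X$ is not itself a cover of $B$. We do not settle whether the hypothesis can hold along a sequence of true covers of a general irregular graph.

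The proof uses a parameter $T$, a small power of $n$. The new poles of $\zeta_Y$ penetrate the critical disc by much less than $T^{-4}$. The grafted tree decreases the radius of convergence by an amount of order $T^{-3}$, so the critical circle shrinks past them. A tree grafted at random should, however, be expected to pull other poles inward with it. This effect passes through a matrix of size $T^{O(1)}$ attached to the top of the tree. We cancel its Taylor coefficients by moving a small proportion of the leaves.

Our main outside input is the quantitative form, due to Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV24}, of the strong convergence theorem of Bordenave and Collins \cite{BC19}. We also borrow the polynomial method of \cite{CGTV24}. Attaching trees to an expander in order to create adjacency eigenvalues is an idea found in \cite{AGS21}.

\section{Preliminaries}

\subsection{Graphs and zeta functions}

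Loops and multiple edges are allowed. A \emph{geodesic} is a path without backtracking, and a \emph{closed geodesic} is a closed path with neither backtracking nor tail. Let $\mathcal E_X$ be the matrix indexed by $EX$ whose $(e,e')$ entry is $1$ if $ee'$ is a geodesic and $0$ otherwise. Then $N_m=\tr\mathcal E_X^m$. Let $A$ be the adjacency matrix, let $Q+I$ be the diagonal matrix of degrees, and put $H_X(u)=I-uA+u^2Q$. Let $C_k(x,y)$ count the geodesics of length $k$ from $x$ to $y$. We use the standard identities (see \cite{Ter11})
\begin{equation}\label{ihara}
\zeta_X(u)^{-1}=\det(I-u\mathcal E_X)=(1-u^2)^{-\chi(X)}\det H_X(u),
\qquad
\sum_{k\ge0}C_ku^k=(1-u^2)H_X(u)^{-1}.
\end{equation}
The second also holds on infinite graphs of bounded degree.

\subsection{Path counting on the universal cover}

Fix a vertex $x_0$ of $B$. The group $\F=\pi_1(B,x_0)$ is free of rank $g\ge2$. For $w\in\F$, let $|w|$ be the length of the geodesic loop representing $w$. For $k\ge1$ set
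\[
c_k=\#\{w:|w|=k\},\qquad \gamma_k=R^kc_k,\qquad
m_k=R^{k/2}\sum_{|w|=k}w\in\mathbb R[\F],
\]
and put $\gamma(u)=\sum_{k\ge1}c_ku^k$. Our assumptions make $\mathcal E_B$ primitive, with Perron eigenvalue $\rho>1$. Hence $R$ is a simple pole of $\zeta_B$, it is the only pole of modulus $R$, and
\begin{equation}\label{perron}
\lim_{k\to\infty}\gamma_k=\lim_{u\to R}(1-\rho u)\gamma(u)=a>0.
\end{equation}
Throughout we write $z=u/\sqrt R$.

Fix an end of the universal cover $\widetilde B$, and let $U$ be composition with the map which moves each vertex one step towards that end. Spheres of radius $i$ have $O(\rho^i)$ vertices, so $\|U^i\|=O(\rho^{i/2})$. Entrywise, $C_k\le\sum_{i=0}^kU^i(U^{k-i})^*$ on $\widetilde B$. This gives the Haagerup-type bound $\|C_k\|=O((k+1)\rho^{k/2})$, and so
\begin{equation}\label{tree}
\|H_{\widetilde B}(u)^{-1}\|=O\big((1-|z|)^{-2}\big)\qquad(|z|<1).
\end{equation}

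\subsection{Random permutations}

The cover $Y$ is given by a uniformly random homomorphism $\pi:\F\to S_n$, and its fibre over $x_0$ is $[n]=\{1,\dots,n\}$. We regard $\pi$ as a representation on $\mathbb C^n$. Let $\pi_0$ be its restriction to $\one^\perp$ and let $\lambda$ be the regular representation. For a matrix $f$ over $\mathbb C[\F]$, let $\|f\|_*$ be the supremum of its norms in all unitary representations. Its \emph{degree} is the largest length, in a fixed free basis, of a word in its support.

\begin{thm}[{\cite[Section 3]{CGTV24}}]\label{strong}
Let $f$ be a self-adjoint matrix over $\mathbb C[\F]$ and let $0<\varepsilon<1$. Then
\[
\mathbb P\big(\|\pi_0(f)\|\ge\|\lambda(f)\|+\varepsilon\big)\le C\varepsilon^{-9}/n,
\]
where $C$ depends only on $g$ and on upper bounds for the size of $f$, its degree and $\|f\|_*$.
\end{thm}

The next estimate is proved by the method of the same article.

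\begin{prop}\label{moments}
If $f_1,\dots,f_4\in\mathbb C[\F]$ have degree at most $L$, where $L\ge1$, then
\[
\Big|\E\sum_{y\in[n]}\prod_{i=1}^4\pi(f_i)(y,1)-\sum_{w\in\F}\prod_{i=1}^4f_i(w)\Big|
\le\frac{C_gL^4}{n}\prod_{i=1}^4\|f_i\|_*.
\]
\end{prop}

\begin{proof}
Normalize so that $\|f_i\|_*=1$, and call the expectation $\Psi(1/n)$. Each column of $\pi(f_i)$ has norm at most one, so $|\Psi(1/n)|\le1$.

Four words $w_i$ of length at most $L$ trace four paths from the point $1$ in the Schreier graph of $\pi$. Their union is a rooted labelled graph. Suppose that a given type has $v$ vertices and $e_j$ edges with the $j$th label, and put $e=\sum e_j\le4L$. For $n>4L$ and $t=1/n$, this type occurs with probability
\[
t^{e-v+1}\prod_{i=1}^{v-1}(1-it)\Big/\prod_{j=1}^g\prod_{i=1}^{e_j-1}(1-it).
\]
Thus $\Psi$ is given by a rational function of $t$. At $t=0$ only trees contribute, and in a tree the four endpoints agree exactly when the words do. So $\Psi(0)=\sum_w\prod_if_i(w)$.

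The function $p(t)=(\Psi(t)-\Psi(0))\prod_{i=1}^{4L}(1-it)^g$ is a polynomial of degree at most $d=4L(g+1)$, and $|p(1/n)|\le2$ for $n>4L$. Put $n_0=2d^2$. On $[0,1/n_0]$, Markov's inequality for polynomials gives $\|p'\|_\infty\le n_0^2\|p\|_\infty$. Every point of this interval is within $1/(2n_0^2)$ of some $1/n$ with $n\ge n_0$. Hence $\|p\|_\infty\le4$, and $|p(1/n)|\le4n_0^2/n$. The product in the definition of $p$ is at least $1/2$ on the interval, which settles the case $n\ge n_0$. The case $n<n_0$ is trivial.
\end{proof}

\subsection{Parameters}

Let $J$ be the largest integer with $\rho^Jb^{2J}\le n$, and set
\[
s=b^J,\quad T=\rho^J,\quad k_0=\lceil\log_\rho n\rceil,\quad k_1=\lceil T^5\rceil,
\]
\[
\Lambda_k=(k\log n)^{14},\quad\Lambda=\Lambda_{k_1},\quad\Xi=k_1\Lambda .
\]
Let $K=b^h$ be the least power of $b$ which is at least $\Xi^{10}$.

From now on $n$ is large, and multiplicative constants implied by $\ll$ and $O$ may depend on $B$ and $b$. The exponent in $T^{O(1)}$ is always absolute and independent of $\alpha$. We have
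\[
Ts^2\le n\ll Ts^2,\qquad\log n\ll\log T,\qquad K\le T^{O(1)},\qquad s\ge T^\alpha .
\]
We take $\alpha$ so large that each of the finitely many quantities $T^{O(1)}s^{-1/4}$ occurring below is $O(K^{-2})$. In particular $2h\le J$.

\section{Geodesics in random covers}

The matrix $R^{-k/2}\pi(m_k)$ counts the geodesics of length $k$ in $Y$ between points of the fibre $[n]$. Write
\[
\pi(m_k)=R^{k/2}c_k\,\one\one^{\top}/n+M_k,\qquad M(z)=\sum_{k\ge1}M_kz^k .
\]
Each $M_k$ is real and symmetric, with zero row sums.

\begin{prop}\label{cover}
With probability $1-o(1)$ the following statements hold.
\begin{enumerate}
\item[(i)] The polynomial $\zeta_B/\zeta_Y$ has no zero in $|z|\le1-1/(2k_1)$, and $\|M_k\|\ll k_1^2e^{k/k_1}$ for all $k$.
\item[(ii)] For $k\le k_1$, we have $\|M_k\|\le\Lambda_k$ and $\sum_yM_k(y,y)^2\le\Lambda_k^2$.
\item[(iii)] For $j,k\le k_1$, we have $|n^{-1}\tr(M_jM_k)-\delta_{jk}\gamma_k|\le T^{O(1)}n^{-1/2}$.
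\item[(iv)] For $k_0<k\le k_1$, we have $\sum_{x,y}M_k(x,y)^4\le T^{O(1)}$.
\end{enumerate}
\end{prop}

\begin{proof}
A spanning tree of $B$ determines a matrix $H=H(u)$ over $\mathbb C[\F]$, of bounded degree, with $\pi(H)=H_Y$ and $\lambda(H)=H_{\widetilde B}$. Choose a constant $D$ with $\|H\|_*^2\le D$ for $|z|\le1$. Let $\varepsilon$ be a small constant times $k_1^{-4}$. Apply Theorem \ref{strong} to $D-H^*H$ at each point of an $\varepsilon$-net of the disc. By \eqref{tree}, outside an event of probability $T^{O(1)}/n$ we have
\begin{equation}\label{res}
\|\pi_0(H)^{-1}\|\ll(1-|z|)^{-2}\qquad\text{for }|z|\le1-1/(2k_1).
\end{equation}
By \eqref{ihara}, on $\one^\perp$ the matrix $I+M(z)$ is the $(x_0,x_0)$ block of $(1-u^2)\pi_0(H)^{-1}$. The determinant formula and Cauchy's estimate now give (i), as well as $\|M_k\|\ll k^2$ for $k\le k_1$.

The norm $\|m_k\|_*$ is exponentially large, so we replace $m_k$ by a smaller element. Put $L=\lceil k^4\log^2n\rceil$ and
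\[
m_k'=\frac1{2\pi i}\oint_{|z|=1-1/(2k)}(1-u^2)
\Big(\frac1D\sum_{j<L}(1-H^*H/D)^jH^*\Big)_{x_0x_0}\frac{dz}{z^{k+1}} .
\]
Its degree and its norm $\|m_k'\|_*$ are $O(L)$. In a representation where $H$ is invertible, the matrix in parentheses equals $(1-(1-H^*H/D)^L)H^{-1}$. So $\|\lambda(m_k'-m_k)\|\le n^{-2}$ by \eqref{tree}, and $\|\pi_0(m_k'-m_k)\|\le n^{-2}$ on the event \eqref{res}. On that event, the entries of $\pi(m_k')$ and $M_k$ differ by $O(L/n)$.

We apply Proposition \ref{moments} three times. A bar denotes conjugation of coefficients. The quadruple $(m_k',\overline{m_k'},1,1)$ gives $\E\sum_y|\pi(m_k')(y,y)|^2\ll L^6$. Markov's inequality, summed over $k$, completes (ii).

Next let $f=m_j'm_k'-\delta_{jk}\gamma_k$. The coefficient of the identity in $m_jm_k$ is $\delta_{jk}\gamma_k$. Thus $(f,\bar f,1,1)$ gives $\E|\pi(f)(1,1)|^2\le T^{O(1)}/n$, and the same bound holds for $\E|n^{-1}\tr\pi(f)|^2$.

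Finally, for $k>k_0$ we have $\sum_wm_k(w)^4=R^k\gamma_k\ll1/n$. Thus $(m_k',m_k',\overline{m_k'},\overline{m_k'})$ gives $\E\sum_{x,y}|\pi(m_k')(x,y)|^4\le T^{O(1)}$. There are only $T^{O(1)}$ indices, so (iii) and (iv) follow from Markov's inequality.
\end{proof}

We now fix a cover $Y$ with these four properties. It is connected, since by (i) the pole of $\zeta_Y$ at $R$ is simple.

\section{Grafting a tree}

\subsection{A determinant formula}

Let $\cL$ be the set of the $s$ leaves of the complete $b$-ary tree of height $J$. A \emph{placement} is a map $x:\cL\to[n]$. For $I\subset\cL$, let $\Phi_I$ be the $[n]\times\cL$ matrix whose column $\ell$ is $\delta_{x_\ell}$ if $\ell\in I$ and zero otherwise. Put $\Phi=\Phi_\cL$. Let $\Gamma(u)$ be the $\cL\times\cL$ matrix with zero diagonal and with entries $u^{d(\ell,\ell')}$ elsewhere, where $d$ is the distance in the tree.

\begin{prop}\label{det}
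If $X$ is obtained by grafting the tree along an injective placement, then
\[
\zeta_X(u)^{-1}=\zeta_Y(u)^{-1}
\det\Big(I-\Gamma(u)\big(\Phi^{\top}M(z)\Phi+\gamma(u)\one\one^{\top}/n\big)\Big).
\]
\end{prop}

\begin{proof}
The inner parenthesis, call it $\Omega$, is the generating matrix for geodesics of positive length in $Y$ between the points $x_\ell$. A closed geodesic of $X$ which does not lie in $Y$ splits cyclically into maximal segments lying alternately in the tree and in $Y$. The former join distinct leaves, the latter have positive length, and any such cyclic concatenation is a closed geodesic. Those with $j$ segments of each kind contribute $\tr((\Gamma\Omega)^j)/j$ to $\log\zeta_X$. Summing over $j$ proves the formula.
\end{proof}

Let $P_j$ be the orthogonal projection onto the functions on $\cL$ which are constant below each vertex of height $j$. These projections commute, and
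\[
\Gamma(u)=\sum_{j=1}^Ju^{2j}(b^jP_j-b^{j-1}P_{j-1}).
\]
Define
\[
W=\Big(2\sum_{j=0}^J(bR)^jP_j\Big)^{1/2},\qquad
\Theta=W^{-1}\Gamma W^{-1},\qquad
Z_k=Z_k(x)=W\Phi^{\top}M_k\Phi W .
\]
Comparing eigenvalues shows that $\|\Theta\|\le1$ for $|z|\le1$. All entries of $W^2$ lie between $0$ and $2/(1-R)$.

The vertices of height $J-h$ divide $\cL$ into blocks $\cL_1,\dots,\cL_K$ of size $s/K$. Put $P=P_{J-h}$ and $P^\perp=I-P$. The matrix $V=WP^\perp$ is block diagonal, and
\begin{equation}\label{weights}
\|V\|^2\ll s/K,\qquad W^2\ge\frac{s}{KT}\,P .
\end{equation}

\subsection{Random placements}

\begin{prop}\label{sample}
Let the points $x_\ell$, $\ell\in I$, be independent, with all point probabilities at most $2/n$. Then for $k\le k_1$,
\[
\E\|W\Phi_I^{\top}M_k\Phi_IW\|_\HS^2\ll\Lambda_k^2|I|^2/n .
\]
\end{prop}

\begin{proof}
Write $F_{\ell\ell'}=M_k(x_\ell,x_{\ell'})$, and treat the diagonal and off-diagonal parts of $F$ separately. Since $W^2$ has bounded entries, it suffices to bound the sum of $|\E F_{\ell\ell'}F_{jj'}|$ over pairs of entries within each part.

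By Proposition \ref{cover}(ii), every entry has second moment $O(\Lambda_k^2/n)$. This deals with the diagonal part, and with the off-diagonal pairs for which $\{\ell,\ell'\}=\{j,j'\}$. The law $p_\ell$ of $x_\ell$ satisfies $\|p_\ell\|^2\le2/n$. A pair with one common index, say $\ell=j$, therefore contributes at most $(2/n)\|M_kp_{\ell'}\|\|M_kp_{j'}\|\le4\Lambda_k^2/n^2$. A disjoint pair obeys the same bound, because $|p_\ell^{\top}M_kp_{\ell'}|\le2\Lambda_k/n$. There are at most $|I|^4$ such pairs, and $|I|^2\le n$.
\end{proof}

We shall use the elementary inequality
\begin{equation}\label{fourth}
\E\Big\|\sum_i\xi_i\Big\|^4\le3\Big(\sum_i\E\|\xi_i\|^2\Big)^2+\sum_i\E\|\xi_i\|^4
\end{equation}
for independent centred vectors in a real Hilbert space.

\begin{prop}\label{random}
With probability $1-o(1)$, a uniformly random placement is injective and satisfies
\[
\sum_{k\le k_0}\|Z_k\|\le T^{-1/3},\qquad
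\sum_{k\le k_1}\|Z_k\|\le\Xi,\qquad
\sum_{k\le k_1}\|P^\perp Z_kP^\perp\|=o(1).
\]
\end{prop}

\begin{proof}
Injectivity fails with probability at most $s^2/n\le1/T$. Proposition \ref{sample} gives $\E\|Z_k\|\ll\Lambda_kT^{-1/2}$, which yields the first two bounds. Since $k_1\Lambda K^{-1/4}=o(1)$, the third will follow if we show, for $k_0<k\le k_1$, that
\begin{equation}\label{low}
\E\big[\|P^\perp Z_kP^\perp\|\,;\ x\text{ injective}\big]\ll\Lambda K^{-1/4}.
\end{equation}

By Proposition \ref{sample} with $I=\cL_i$, the diagonal blocks of $P^\perp Z_kP^\perp$ together have mean square Hilbert--Schmidt norm $O(\Lambda^2/K)$. By symmetry it remains to treat the part $F$ below these blocks. Its $i$th block row is
\[
F_i=\sum_{\ell\in\cL_i}V\delta_\ell\;\xi_i(x_\ell)^{\top},\qquad
\xi_i(y)=V\Phi_{<i}^{\top}M_k\delta_y ,
\]
where $\Phi_{<i}$ refers to the union of the earlier blocks. We redefine $F_i$ to be zero if $x$ is not injective on that union.

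Given the earlier blocks, the summands of $F_i$ are independent and centred. Hence the conditional expectation of $F_i^{\top}F_i$ is either zero or
\[
\frac1n\Big(\sum_{\ell\in\cL_i}\|V\delta_\ell\|^2\Big)V\Phi_{<i}^{\top}M_k^2\Phi_{<i}V ,
\qquad\text{with }\|\Phi_{<i}\|\le1.
\]
By \eqref{weights} and $\|V\delta_\ell\|\ll1$, this matrix has norm $O(\Lambda^2/K^2)$ and trace $O(\Lambda^2/K)$.

For fixed $y$, the vector $\xi_i(y)$ is also a sum of independent centred vectors. So \eqref{fourth} and Proposition \ref{cover}(iv) give
\[
\frac1n\sum_y\E\|\xi_i(y)\|^4\ll(s\Lambda^2/n)^2+T^{O(1)}s/n^2\le T^{O(1)}s^{-2}.
\]
A second use of \eqref{fourth} gives $\E\|F_i\|_\HS^4\ll\Lambda^4/K^2+T^{O(1)}/s\ll\Lambda^4/K^2$. Since $F^{\top}F=\sum_iF_i^{\top}F_i$, we obtain
\[
\E\|F\|^4\le\sum_i\E\|F_i\|_\HS^4+2\sum_{j<i}\E\tr(F_j^{\top}F_jF_i^{\top}F_i)
\ll K\frac{\Lambda^4}{K^2}+K^2\frac{\Lambda^2}{K}\frac{\Lambda^2}{K^2}\ll\frac{\Lambda^4}K .
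\]
This proves \eqref{low}.
\end{proof}

\subsection{Correcting a placement}

The next proposition is the main step. It allows us to prescribe the blocks $PZ_kP$ for all $k_0<k\le k_1$ at once, while everything else stays almost unchanged.

\begin{prop}\label{correct}
With probability $1-o(1)$, a uniformly random placement $x$ has the following property. Let $G_1,\dots,G_{k_1}$ be any real symmetric matrices with $G_k=PG_kP$ and $\|G_k\|\le\Xi^3$, and with $G_k=0$ for $k\le k_0$. Then there is an injective placement $x'$ such that
\[
\sum_{k\le k_1}\|Z_k(x')-Z_k(x)+G_k\|\le\Xi^{-3}.
\]
\end{prop}

\begin{proof}
Let $\cC\subset\cL$ consist of one leaf below each vertex of height $h$. Only these leaves will be moved. Put $\cD=\cL\setminus\cC$, $\cC_i=\cC\cap\cL_i$ and $\cD_i=\cD\cap\cL_i$. Then $|\cC|=s/K$, and each $\cD_i$ has $\sigma=(1-1/K)s/K$ elements. The vector $\one_{\cC_i}-\one_{\cL_i}/K$ is annihilated by $P_j$ for all $j\ge h$. Hence
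\begin{equation}\label{spread}
\|W(\one_{\cC_i}-K^{-1}\one_{\cL_i})\|=\|W(\one_{\cD_i}-(1-K^{-1})\one_{\cL_i})\|\ll s^{1/2}.
\end{equation}
Note also that $\|W\one_I\|\ll s$ for every $I\subset\cL$.

\emph{Step 1: almost orthogonal functions on the fibre.}
For $k\le k_1$ and $i\le K$ put
\[
v_{ki}=\sum_{\ell\in\cD_i}M_k\delta_{x_\ell}\in\mathbb R^n .
\]
Then $\langle v_{ki},v_{k'j}\rangle$ is the sum of $(M_kM_{k'})(x_\ell,x_{\ell'})$ over $\ell\in\cD_i$ and $\ell'\in\cD_j$. The matrix $M_kM_{k'}$ has zero row and column sums. So the terms with $\ell\ne\ell'$ are centred, and they are uncorrelated for different unordered pairs. Their sum has second moment at most $2s^2\Lambda^4/n$. The terms with $\ell=\ell'$ occur only if $i=j$. Their sum has mean $\sigma\tr(M_kM_{k'})/n$ and variance at most $\sigma\Lambda^4$.

Moreover, for $k>k_0$, \eqref{fourth} and Proposition \ref{cover}(iv) give $\E\|v_{ki}\|_4^4\le T^{O(1)}$. By Proposition \ref{cover}(iii) and Markov's inequality, with probability $1-o(1)$ we have, for all indices,
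\[
|\langle v_{ki},v_{k'j}\rangle-\sigma\gamma_k\delta_{kk'}\delta_{ij}|\le T^{O(1)}s^{1/2},
\qquad\|v_{ki}\|_4^4\le T^{O(1)}\quad\text{if }k>k_0.
\]

For $k'>k_0$, obtain $\tilde v_{k'j}$ from $v_{k'j}$ by replacing the entries of modulus greater than $s^{-1/4}$ by zero, and then subtracting the mean. Since $v_{k'j}$ has mean zero, $\|v_{k'j}-\tilde v_{k'j}\|^2\le s^{1/2}\|v_{k'j}\|_4^4$. Consequently
\begin{equation}\label{gram}
\begin{gathered}
\|\tilde v_{k'j}\|_\infty\le2s^{-1/4},\qquad\|\tilde v_{k'j}\|\le T^{O(1)}s^{1/2},\\
|\langle v_{ki},\tilde v_{k'j}\rangle-\sigma\gamma_k\delta_{kk'}\delta_{ij}|\le T^{O(1)}s^{3/4}.
\end{gathered}
\end{equation}

\emph{Step 2: their effect on the fixed leaves.}
We claim that with probability $1-o(1)$, for all $k\le k_1$, $k_0<k'\le k_1$ and $j\le K$,
\begin{equation}\label{response}
\big\|W\big(\Phi_\cD^{\top}M_k\tilde v_{k'j}-\delta_{kk'}\gamma_k\one_{\cD_j}\big)\big\|\le T^{O(1)}s^{3/4}.
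\end{equation}
Condition on $x$ being injective on $\cD$, and on the sets $x(\cD_i)$. These sets determine all the vectors of Step 1, and we may assume that \eqref{gram} holds. Let $w=\Phi_\cD^{\top}M_k\tilde v_{k'j}$. Its average over $\cD_i$ is $\langle v_{ki},\tilde v_{k'j}\rangle/\sigma$, which is within $T^{O(1)}s^{-1/4}$ of $\gamma_k\delta_{kk'}\delta_{ij}$. These errors contribute at most $T^{O(1)}s^{3/4}$ to \eqref{response}.

Let $w^\circ$ be what remains of $w$ after these averages are subtracted. Under our conditioning, its entries are permuted uniformly and independently within each $\cD_i$. So $\E\,w^\circ w^{\circ\top}$ is block diagonal, and its $i$th block is at most $(2/\sigma)\|w^\circ|_{\cD_i}\|^2I$. As $W^2$ has bounded diagonal,
\[
\E\|Ww^\circ\|^2\ll\|w\|^2\le T^{O(1)}s .
\]
Markov's inequality proves the claim.

\emph{Step 3: resampling.}
Fix $x|_\cD$ injective and satisfying \eqref{gram} and \eqref{response}. Given the matrices $G_k$, write
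\[
W^{-1}G_kW^{-1}=\sum_{i,j}g_{kij}\one_{\cL_i}\one_{\cL_j}^{\top}.
\]
By \eqref{weights}, $|g_{kij}|\le T^{O(1)}s^{-2}$. Define
\[
f_i=-\frac{nK}{2(1-1/K)}\sum_{k_0<k\le k_1}\sum_{j=1}^K\frac{g_{kij}}{\gamma_k}\,\tilde v_{kj}.
\]
By \eqref{perron}, the coefficient of each $\tilde v_{kj}$ is at most $T^{O(1)}$ in modulus. Thus $f_i$ has mean zero and $\|f_i\|_\infty\le1$. Let $x'=x$ on $\cD$. For $\ell\in\cC_i$, choose the points $x'_\ell$ independently with law $(1+f_i)/n$. Then $x'$ is injective with probability $1-O(1/T)$.

With $\Phi$ now referring to $x'$, we have
\[
Z_k(x')=Z_k^\cD+W\Phi_\cC^{\top}M_k\Phi_\cC W+U_k+U_k^{\top},
\]
where $Z_k^\cD=W\Phi_\cD^{\top}M_k\Phi_\cD W$ and $U_k=W\Phi_\cC^{\top}M_k\Phi_\cD W$. The second term has expected norm $O(\Lambda/K)$, by Proposition \ref{sample}. The matrix $U_k$ is a sum of independent terms indexed by $\cC$, so
\[
\E\|U_k-\E U_k\|_\HS^2\le\sum_{\ell\in\cC}\|W\delta_\ell\|^2\cdot\frac2n\|M_k\Phi_\cD W\|_\HS^2
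\ll\frac sK\cdot\frac{\Lambda^2s}{n}\le\frac{\Lambda^2}K .
\]
Its mean is
\[
\E U_k=\frac1n\sum_iW\one_{\cC_i}\big(W\Phi_\cD^{\top}M_kf_i\big)^{\top}.
\]
Inserting the definition of $f_i$, then \eqref{response} and \eqref{spread}, we find that $\|\E U_k+G_k/2\|\le T^{O(1)}s^{-1/4}$. Therefore
\[
\E\sum_{k\le k_1}\|Z_k(x')-Z_k^\cD+G_k\|\ll k_1\Lambda K^{-1/2}\le\Xi^{-4}.
\]
So the sum is at most $\Xi^{-3}/2$ with probability $1-o(1)$.

When all $G_k$ vanish, $x'$ has the conditional law of $x$ given $x|_\cD$. Thus $x$ itself satisfies $\sum_k\|Z_k(x)-Z_k^\cD\|\le\Xi^{-3}/2$ with probability $1-o(1)$. None of the conditions imposed on $x$ involves the $G_k$, and the proposition follows.
\end{proof}

\section{The Riemann hypothesis}

\subsection{Decoupling the tree}

For $|z|\le1$ and a matrix $Z$ with $\|P^\perp ZP^\perp\|\le1/2$, define
\[
S(Z)=PZP+PZP^\perp(I-\Theta P^\perp ZP^\perp)^{-1}\Theta P^\perp ZP .
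\]
Since $\Theta$ commutes with $P$, Schur's formulas give
\begin{equation}\label{schur}
\begin{gathered}
\det(I-\Theta Z)=\det(I-\Theta P^\perp ZP^\perp)\det(I-\Theta S(Z)),\\
P(I-\Theta Z)^{-1}P=(I-\Theta S(Z))^{-1}P,
\end{gathered}
\end{equation}
the second whenever the determinant is nonzero. Put $r=1-T^{-4}$.

\begin{prop}\label{decouple}
There is an injective placement for which $\widehat Z(z)=W\Phi^{\top}M(z)\Phi W$ satisfies
\[
\|P^\perp\widehat ZP^\perp\|=o(1)\qquad\text{and}\qquad\|S(\widehat Z)\|=o(1),
\]
uniformly for $|z|\le r$.
\end{prop}

\begin{proof}
Take $x$ as in Propositions \ref{random} and \ref{correct}, and let $Z(z)=\sum_{k\le k_1}Z_k(x)z^k$. The function
\[
S(Z(z))=\sum_{k\ge1}S_kz^k
\]
is holomorphic on the closed unit disc, where its norm is $O(\Xi^2)$. Its coefficients are real symmetric matrices with $S_k=PS_kP$ and $\|S_k\|\ll\Xi^2$. Since $r^{k_1}\le e^{-T}$, the terms with $k>k_1$ sum to $o(1)$ for $|z|\le r$.

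The coefficients with $k\le k_0$ do not change if $Z(z)$ is truncated at degree $k_0$. That truncation has norm at most $T^{-1/3}$ on the unit disc. By Cauchy's estimate, $\sum_{k\le k_0}\|S_k\|\le2k_0T^{-1/3}=o(1)$.

Apply Proposition \ref{correct} with $G_k=S_k$ for $k_0<k\le k_1$, and put $G(z)=\sum G_kz^k$. We have just seen that $\|S(Z)-G\|=o(1)$. For the resulting placement $x'$, Proposition \ref{cover}(i) gives
\[
\sum_{k>k_1}\|Z_k(x')\|r^k\ll sk_1^2T^4e^{-T/2}\le\Xi^{-3}.
\]
So $\widehat Z=Z-G+E$ with $\|E\|\ll\Xi^{-3}$ for $|z|\le r$. As $G=PGP$, the first assertion follows, and
\[
S(\widehat Z)=S(Z+E)-G=S(Z)-G+O(\Xi^2\|E\|)=o(1).\qedhere
\]
\end{proof}

\subsection{The leading pole}

\begin{proof}[Proof of Theorem \ref{main}]
Graft the tree along the placement of Proposition \ref{decouple}. By \eqref{schur}, the determinant $\det(I-\Gamma\Phi^{\top}M\Phi)=\det(I-\Theta\widehat Z)$ does not vanish for $|z|\le r$. Separate the term of rank one in Proposition \ref{det}, and use Proposition \ref{cover}(i). We find that the poles of $\zeta_X$ in $|z|\le r$ are, with multiplicity, the zeros of
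\begin{equation}\label{scalar}
\zeta_B(u)^{-1}\big(1-\gamma(u)\beta(u)\big),\qquad
\beta(u)=\frac1n\one^{\top}(I-\Gamma\Phi^{\top}M\Phi)^{-1}\Gamma\one .
\end{equation}

The vector $\one$ lies in the range of $P$ and is an eigenvector of $W$. It is also an eigenvector of $\Gamma$, with eigenvalue
\[
\Gamma_0(u)=(b-1)\sum_{j=1}^Jb^{j-1}u^{2j}.
\]
Hence \eqref{schur} and Proposition \ref{decouple} give, uniformly for $|z|\le r$,
\begin{equation}\label{beta}
\beta(u)=\frac{\Gamma_0(u)}n\,\one^{\top}(I-\Theta\widehat Z)^{-1}\one=(1+o(1))\frac{s\,\Gamma_0(u)}n .
\end{equation}
In particular $|\beta|\le2s^2/n\le2/T$.

By \eqref{ihara}, $\gamma/\zeta_B$ is a fixed polynomial. So the function \eqref{scalar} differs from $\zeta_B^{-1}$ by $O(1/T)$. By assumption $\zeta_B^{-1}$ has no zero on $|z|=1$. Rouch\'e's theorem now shows that $\zeta_X$ has as many poles in $|z|\le r$ as $\zeta_B$ has in $|z|\le1$, and that the former converge to the latter. Exactly one of them converges to $R$. It has the smallest modulus, so it equals $R_X$.

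At $u=R_X$, equations \eqref{scalar} and \eqref{perron} give
\[
1-\rho R_X=(a+o(1))\,\beta(R_X).
\]
Thus $R_X=R(1+O(1/T))$, and $R_X^{2J}\sim R^{2J}=T^{-2}$. It follows that $\Gamma_0(R_X)\gg sT^{-2}$, and by \eqref{beta} that $\beta(R_X)\gg T^{-3}$. So for some constant $c>0$ and all large $n$,
\[
R_X\le R(1-cT^{-3})<R(1-T^{-4})^2=Rr^2 .
\]
The disc $|u|\le\sqrt{R_X}$ is therefore contained in the disc $|z|\le r$. It contains all the poles which lie in the latter, because these converge to points of $|u|<\sqrt R$ while $R_X\to R$. This completes the proof.
\end{proof}

Under the assumption of Corollary \ref{cor}, the only pole of $\zeta_X$ in $|u|\le\sqrt{R_X}$ is the simple pole $R_X$. All other eigenvalues of $\mathcal E_X$ then have modulus less than $R_X^{-1/2}$, which gives the stated estimate for $N_m$.

\subsection{Examples}\label{examples}

Let $B$ consist of two vertices joined by three edges, with a loop at one of them. Its degrees are $5$ and $3$, and
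\[
\det H_B(u)=(1-2u+4u^2)(1+2u^2)-9u^2=(1-u)(1-u-4u^2-8u^3).
\]
The cubic factor is strictly decreasing on the real line and negative at $1/3$. So $R<1/3$, and its other two roots are complex conjugates with $|u|^2=1/(8R)>R$. Corollary \ref{cor} applies.

Now let $B_0$ be any finite connected graph of minimum degree at least two, and form $B$ by adding $L$ loops at one vertex. Then $B$ is aperiodic, and
\[
\det H_B(u)=\det H_{B_0}(u)-2Lu(1-u)p(u),
\]
where $p$ is a principal minor of $H_{B_0}$, so that $p(0)=1$. For large $L$, Rouch\'e's theorem gives exactly one zero in a fixed small disc about the origin. This zero tends to $0$ as $L\to\infty$. Hence Corollary \ref{cor} applies to $B$ for all large $L$.

\end{document}
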